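# Distributional Outcome Regression from Raw Measurements: Oracle Inequalities and Minimax Rates for Spatial Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributional outcome regression predicts site-specific distributions by borrowing strength across space, time and covariates. The distributions are unobserved, and regressing their empirical quantile functions leaves an error that persists however many sites are added. We show that this error can be avoided, even with one measurement per site. The estimator solves a Wasserstein score equation in the raw measurements, and we prove that this score is strongly monotone. Every convex model or penalty for quantile functions therefore has an estimator satisfying a finite-sample oracle inequality in the 2-Wasserstein distance. For linear and kriging models, the risk is within a constant of the best monotone approximation error plus the risk of an empirical measure whose sample size is the reciprocal of the leverage. No density or correct specification is assumed, and measurements may be dependent. Quantile regression satisfies no such inequality. We then find the minimax risk for predicting distributions at unmonitored locations. With $n$ sites in $[0,1]^d$, $L$ measurements per site and Sobolev smoothness $\beta>d/2$, it is of order $n^{-2\beta/d}+(nL)^{-2\beta/(4\beta+d)}$ for arbitrary distributions on a bounded interval.

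## 1. Introduction

Monitoring networks collect a modest number of measurements at each of many locations. The object of interest is often the whole distribution at a location, including its tails. Quantile functions are a natural representation, because their $L^2$ distance is the Wasserstein distance $W_2$ and their only constraint is monotonicity. Least squares and kriging apply directly once the quantile functions are known. This article concerns what can be achieved when only draws from them are available.

### 1.1 Motivating Problem

Ghosal, Majumder and Sahoo (2026) model monthly nitrate distributions at 92 stations by spatially-indexed longitudinal distributional outcome regression (SILDOR). They pool ten years of data to obtain 40–50 measurements per station and month. The resulting empirical quantile functions are fitted with covariate effects and Matérn random effects, and the fits are projected onto monotonicity constraints. Their simulations and held-out Wasserstein errors show large gains from spatial modeling. Two questions remain. How accurately can such distributions be predicted? Can measurements at other sites replace replicates at the same site?

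For means the second answer is classical: up to bias, a smoother with leverage $h$ performs like an average of $1/h$ replicates. For distributions, the two standard approaches fail to give this guarantee. Smoothing empirical quantile functions is inconsistent when the number of measurements per site is bounded. Quantile regression uses the raw data, but can turn a squared approximation error of order $\varepsilon^2$ into a squared estimation error of order $\varepsilon$ (Section 3.3).

### 1.2 Related Work

Fréchet regression (Petersen and Müller, 2019) takes distributions as observed responses. Zhou and Müller (2023) substitute empirical measures. Their rates assume densities bounded below and contain a term that vanishes only when the within-unit sample sizes grow. Peng et al. (2026) study the barycenter of a population of sparsely sampled distributions. Our target is the collection of site-specific distributions, and heterogeneity outside the model enters as approximation error.

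Quantile regression (Koenker and Bassett, 1978) and its spatial versions (Reich, Fuentes and Dunson, 2011) also model quantile functions. Under misspecification, quantile regression targets a density-weighted projection (Angrist, Chernozhukov and Fernández-Val, 2006), which explains its behavior in Section 3.3.

Wasserstein rates for conditional distributions have been obtained by pooling nearby observations (Dombry, Modeste and Pic, 2023; Bénézet, Cheng and Jaimungal, 2024; Park, Moon and Kim, 2026). These results exploit at most Lipschitz dependence on the covariates. The $W_2$ minimax rates of Park, Moon and Kim also require densities bounded above and below. Tang and Yang (2025) treat higher smoothness in smooth density models, under integral probability metrics.

The estimating function we use is known. It is the Wasserstein score of Li and Zhao (2023), studied further by Amari and Matsuda (2024). Related asymptotic theory is developed by García Trillos, Jaffe and Sen (2025) and Jaffe et al. (2026). It is also the influence function that Chetverikov, Liu and Tsyvinski (2022) use with a preliminary estimate of the conditional distribution. To our knowledge, its global monotonicity and the resulting risk bounds are new. Our proof of monotonicity is a relative entropy calculation in the manner of Dafermos (1979). Estimation through monotone variational inequalities appears in Juditsky and Nemirovski (2019) for generalized linear models.

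### 1.3 Our contributions

First, we prove that the Wasserstein score of a single measurement is strongly monotone in the quantile function, with a universal constant (Section 2). This gives a computable estimator for every convex model of quantile functions. Second, we show that this estimator obeys the basic inequality of penalized least squares. We deduce oracle inequalities for arbitrary designs and distributions, with an approximation factor that is optimal when the least squares fit to the true quantile functions is monotone (Section 3). Third, we determine the minimax risk of spatial prediction for every number of replicates and every smoothness $\beta>d/2$ (Section 4). Limitations are discussed in Section 5, and proofs are given in the appendices.

## 2. Methods

### 2.1 Data Structure and Distributional Representations

Let $Y_1,\dots,Y_N$ be the individual measurements. A site and month with $L$ measurements contributes $L$ indices. The law $\mu_i$ of $Y_i$ has finite variance and quantile function $Q_i$. If the laws contain random effects, we condition on them.

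Enlarging the probability space if necessary, write $Y_i=Q_i(U_i)$ with $U_i$ uniform on $(0,1)$. Let $\kappa\in[1,N]$ bound, for every $p$, the largest eigenvalue of the correlation matrix of $(1\{U_i\le p\})_{i\le N}$. We can take $\kappa=1$ for independent measurements, and $\kappa=\Delta$ for independent blocks of size at most $\Delta$.

An *array* is a tuple $R=(R_1,\dots,R_N)$ in $L^2(0,1)^N$, with $\|R\|^2=\sum_i\|R_i\|_2^2$. It is *valid* if every $R_i$ is non-decreasing. For valid $R$, the quantity $\|R-Q\|^2$ is the sum of the squared Wasserstein errors. Let $\Pi$ be the coordinatewise $L^2$ projection onto non-decreasing functions, so that $\|\Pi P-Q\|\le\|P-Q\|$.

For a single quantile function $R$, let $X_{(1)}\le\dots\le X_{(m)}$ be an ordered independent sample from its law $\mu$, with empirical measure $\mu^{(m)}$. Define

$$
v_m(R)=\frac1m\sum_{k=1}^m\operatorname{Var}X_{(k)},\qquad J(R)=\int_0^1p(1-p)R'(p)^2\,dp .
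$$

We use the Bernstein–Durrmeyer operator

$$
D_mR=\sum_{k=0}^{m-1}\Big(m\int_0^1\pi_kR\Big)\pi_k,\qquad \pi_k(p)=\binom{m-1}{k}p^k(1-p)^{m-1-k}.
$$

**Lemma 1.** *The operator $D_m$ is a contraction of $L^2(0,1)$, and $v_m^{1/2}$ extends to a seminorm bounded by $\|\cdot\|_2$. Let $R\in L^2(0,1)$ be non-decreasing.*

*(i) $D_mR$ has non-decreasing Bernstein coefficients in every degree $M\ge m-1$, and*
$$
\|R-D_mR\|_2^2+J(D_mR)/m\le v_m(R).
$$

*(ii) $v_m(R)\le E\,W_2^2(\mu^{(m)},\mu)$. Moreover, $v_m(R)\le1/(2\sqrt m)$ if $0\le R\le1$, and $v_m(R)\le J(R)/m$ if $R$ is Lipschitz.*

The bounds in (ii) are familiar from Bobkov and Ledoux (2019).

### 2.2 The Wasserstein Score

Let $\rho_p(t)=t(p-1\{t<0\})$ be the check function. For Lipschitz functions $P,V$ on $[0,1]$ and $y\in\mathbb R$, define

$$
\Psi(P,y)[V]=\int_0^1\Big\{(P(p)-y)V(p)-\rho_p\big(y-P(p)\big)V'(p)\Big\}\,dp. \tag{1}
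$$

If $P$ is strictly increasing with distribution function $F$, the derivative of (1) in $y$ is $-V(F(y))$. Thus $-\Psi$ is the Wasserstein score in direction $V$. The form (1) involves no density and remains meaningful when $P$ is not monotone.

**Theorem 1 (Strong monotonicity of the score).** *Let $P,R,V$ be Lipschitz on $[0,1]$, with $R$ non-decreasing.*

*(i) For all real $x$ and $y$,*
$$
\Psi(P,y)[P-R]-\Psi(R,x)[P-R]\ \ge\ \tfrac12\|P-R\|_2^2-\tfrac12(y-x)^2 .
$$

*(ii) For every $u\in(0,1)$,*
$$
\Psi(R,R(u))[V]=\int_0^1\big(1\{u\le p\}-p\big)R'(p)V(p)\,dp .
$$

A proof is given in Appendix A. Part (ii) shows that the score is the quantile regression score weighted by $R'$, and has mean zero under the law of $R$. Part (i) holds for each individual measurement, and only the comparison function $R$ needs to be monotone. When both functions are monotone, it is an infinitesimal form of the joint convexity of $W_2^2$ under mixing.

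### 2.3 Estimation

Let $\mathcal P$ be the space of arrays of polynomials of degree at most $M$. For arrays, write $\Psi(P,Y)[V]=\sum_i\Psi(P_i,Y_i)[V_i]$. Let $\Omega:\mathcal P\to(-\infty,\infty]$ be convex, lower semicontinuous, and finite at some valid array. Constraints are imposed by setting $\Omega=\infty$ where they fail.

The *Wasserstein score regression* (WSR) estimator is $\hat Q=\Pi\hat P$, where $\hat P$ is any measurable solution, with $\Omega(\hat P)<\infty$, of

$$
\Psi(\hat P,Y)[R-\hat P]+\Omega(R)-\Omega(\hat P)\ge0\qquad\text{for all }R\in\mathcal P. \tag{2}
$$

This is the first-order condition of penalized least squares, with the residual replaced by the score. Let $G(P)\in\mathcal P$ be defined by $\langle G(P),V\rangle=\Psi(P,Y)[V]$ for all $V\in\mathcal P$, and put $\Lambda=1+(M+1)^2$.

**Proposition 1 (Existence, stability and computation).** *A solution of (2) exists. If $\Omega$ is finite only at valid arrays, the solution is unique and*
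$$
\|\hat P(Y)-\hat P(Y')\|\le|Y-Y'|
$$
*for all data vectors $Y,Y'$. In this case, with $t=1/(2\Lambda^2)$, the iteration*
$$
P\ \leftarrow\ \arg\min_{R\in\mathcal P}\Big\{\tfrac12\|R-P+tG(P)\|^2+t\,\Omega(R)\Big\},
$$
*started at a valid array, contracts to $\hat P$ by the factor $\{1-1/(4\Lambda^2)\}^{1/2}$ per step.*

Hence $O(M^4\log(1/\epsilon))$ steps give relative accuracy $\epsilon$. With a quadratic penalty and ordered Bernstein coefficients, each step is a quadratic program of the kind used in SILDOR. Evaluating $G$ requires one root of a monotone polynomial per measurement.

## 3. Oracle Inequalities

### 3.1 General Convex Models

**Theorem 2 (Reduction to least squares).** *Let $T\in\mathcal P$ be a nonrandom valid array with $\Omega(T)<\infty$, and put*
$$
\zeta_i(p)=\big(1\{U_i\le p\}-p\big)T_i'(p),\qquad e^2=\sum_i\{Y_i-T_i(U_i)\}^2 .
$$
*Then $E\zeta_i=0$, $E\|\zeta_i\|_2^2=J(T_i)$ and $Ee^2=\|Q-T\|^2$. Almost surely, every solution of (2) satisfies*
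$$
\tfrac12\|\hat P-T\|^2+\Omega(\hat P)\le\Omega(T)+\langle\zeta,T-\hat P\rangle+\tfrac12e^2. \tag{3}
$$

Without its last term, (3) is the basic inequality of penalized least squares for the functional data $T-\zeta$. The last term is the cost of misspecification, and its mean is half the squared Wasserstein approximation error. Arguments that start from the basic inequality therefore carry over to distributional outcomes observed through single draws.

### 3.2 Fixed Effects and Spatio-Temporal Random Effects

Let $\mathbb F\subseteq\mathbb R^N$ be a subspace and $a$ a nonnegative quadratic form on it. Define the smoother matrix and its leverages by

$$
Sz=\arg\min_{f\in\mathbb F}\{|z-f|^2+a(f)\},\qquad h_i=S_{ii}.
$$

Linear regression corresponds to $a=0$. For a model of SILDOR type, $\mathbb F$ is spanned by the covariates and the spatio-temporal random effects. The form $a$ is the Gaussian prior penalty, minimized over representations of $f$, and $S$ is the universal kriging smoother. Additive and spatially varying coefficient models have the same structure.

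Let $\mathcal M$ be the set of valid arrays with $R(p)\in\mathbb F$ for almost every $p$, and write $a(R)=\int_0^1a(R(p))\,dp$. We take $\Omega=a/2$ on a set $\mathcal C$ and $\Omega=\infty$ elsewhere. Two choices are allowed:

- **Projected fit:** $\mathcal C$ consists of all $P\in\mathcal P$ with $P(p)\in\mathbb F$ for every $p$.
- **Constrained fit:** each $P_i$ must also have non-decreasing Bernstein coefficients.

In both cases, testing (2) in directions that are constant in $p$ shows that the fitted distributions have means $SY$. Thus WSR extends the usual fit for the mean to the whole distribution.

For $R\in\mathcal M$, define the approximation and sampling terms

$$
\mathcal A(R)=\|Q-R\|^2+a(R),\qquad \mathcal V_m(R)=\sum_{i=1}^N\max(1,\kappa mh_i)\,v_m(R_i).
$$

**Theorem 3 (Oracle inequality).** *For either choice of $\mathcal C$, every integer $1\le m\le M+1$ and every $R\in\mathcal M$,*
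$$
\big(E\|\hat Q-Q\|^2\big)^{1/2}\le2\,\mathcal A(R)^{1/2}+\{8\mathcal V_m(R)\}^{1/2}. \tag{4}
$$
*If also $\kappa h_i\le1/m$ for all $i$, then*
$$
\big(E\|\hat Q-Q\|^2\big)^{1/2}\le5\inf_{R\in\mathcal M}\mathcal A(R)^{1/2}+3\Big\{\sum_{i=1}^NE\,W_2^2(\mu_i^{(m)},\mu_i)\Big\}^{1/2}. \tag{5}
$$
*If $a=0$ and the least squares fit $SQ$ is valid, then with $\varepsilon=\|Q-SQ\|$,*
$$
E\|\hat Q-Q\|^2\le\varepsilon^2+\big[\varepsilon+\{8\mathcal V_m(SQ)\}^{1/2}\big]^2. \tag{6}
$$

Inequality (5) answers the second question of Section 1.1. Up to approximation error and constants, the distributions are estimated as well as if each had been sampled $m$ times. Atoms, gaps in the support and heavy tails are allowed. The integer $m$ appears only in the analysis, and the bounds do not deteriorate as $M$ grows. The polynomial degree therefore needs no tuning.

Unequal leverages can be summarized by $k=\kappa\operatorname{tr}S$. Suppose $1\le k\le N$ and $M\ge N/k$, and take $m=\lceil N/k\rceil$. Then $\mathcal V_m(R)\le2mk\max_iv_m(R_i)$. By Lemma 1, $\mathcal V_m(R)/N\le\sqrt{2k/N}$ if $R$ takes values in $[0,1]$. If the $R_i$ are Lipschitz, then $\mathcal V_m(R)/N\le2(k/N)\max_iJ(R_i)$.

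Theorem 2 also gives a way to combine competing fits using held-out measurements.

**Corollary 1 (Aggregation).** *Let the measurements be independent, and let $C^1,\dots,C^K$ be nonrandom valid arrays with values in $[0,1]$, where $K\le N$. Put $m=\lceil N/K\rceil$ and $M=m-1$. Let $\Omega$ be zero on the convex hull of the $D_mC^l$ and infinite elsewhere. For every convex combination $R$ of the $C^l$,*
$$
\big(E\|\hat Q-Q\|^2\big)^{1/2}\le2\|Q-R\|+4(NK)^{1/4}.
$$

### 3.3 Optimality and Comparison with Existing Estimators

Consider independent measurements in $[0,1]$, with $\mathbb F$ the constants, $a=0$ and $M=N$. Then $SQ$ is the Wasserstein barycenter, which is valid, and (6) gives

$$
N^{-1}E\|\hat Q-Q\|^2\le2N^{-1}\|Q-SQ\|^2+O(N^{-1/4}). \tag{7}
$$

**Proposition 2.** *(i) No sequence of estimators satisfies (7), uniformly over laws on $[0,1]$, with a factor smaller than $2$ and a remainder tending to zero.*

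*(ii) For each $\eta\in(0,1)$, there is a three-dimensional linear model on four design points with $\inf_{R\in\mathcal M}\|Q-R\|^2\le2\eta^4$ and the following property. Every minimizer $P$ of the population check loss*
$$
\sum_i\int_0^1E\,\rho_p\big(Y_i-P_i(p)\big)\,dp
$$
*over the model, with or without the validity constraint, satisfies $\|P-Q\|^2\ge\eta^2/128$.*

Thus quantile regression has an unbounded approximation factor, even with unlimited data.

Regression of empirical quantile functions fails for a different reason. With $L$ measurements per site, any linear combination of these step functions is constant on each interval $((l-1)/L,l/L]$, and so is its projection. Its squared error is at least $1/(12L^2)$ when all sites have the uniform law. It is at least $1/(4L)$ when all sites have the Bernoulli law with parameter $1/(2L)$. Neither bound decreases with the number of sites.

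## 4. Prediction at a New Spatial Location

Let $s_1,\dots,s_n$ be distinct sites in $[0,1]^d$ such that every point of the cube lies within $c_0n^{-1/d}$ of a site. Each site has $L\ge1$ measurements, so $N=nL$. Let $Q(s,\cdot)$ be the quantile function at location $s$. For $\beta>d/2$, we assume the Sobolev bound

$$
\int_0^1\|Q(\cdot,p)\|_{H^\beta}^2\,dp\le1. \tag{8}
$$

Up to an equivalent norm, $H^\beta$ is the reproducing kernel Hilbert space of a Matérn covariance. Condition (8) imposes no smoothness in $p$.

For $0<\gamma\le1$, let $\mathcal F_\gamma$ contain the fields satisfying (8) and $v_m(Q(s,\cdot))\le m^{-\gamma}$ for all $s$ and $m$. Let $\mathcal F_{[0,1]}$ contain all fields satisfying (8) with values in $[0,1]$. By Lemma 1, $\mathcal F_{[0,1]}\subseteq\mathcal F_{1/2}$. The class $\mathcal F_1$ includes the fields satisfying (8) whose quantile functions are 1-Lipschitz.

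Let $\mathbb F$ consist of the vectors that are constant within sites. For $f\in\mathbb F$, let $\mathcal If$ be the interpolant of the site values with smallest $H^\beta$ norm. Put

$$
b=\max\big\{n^{-1/d},\,(N/\kappa)^{-\gamma/(2\beta+\gamma d)}\big\},\qquad a(f)=Nb^{2\beta}\|\mathcal If\|_{H^\beta}^2 .
$$

We compute $\hat P$ as in Section 3.2 with $M=N$, interpolate it by $\mathcal I$ at each level $p$, and apply $\Pi$ at each location. Call the result $\hat Q(s,\cdot)$. Its risk is

$$
\mathcal R(\hat Q,Q)=E\int_{[0,1]^d}\|\hat Q(s,\cdot)-Q(s,\cdot)\|_2^2\,ds .
$$

**Theorem 4 (Minimax risk of spatial prediction).** *There are positive constants $n_0,c,C$, depending only on $d,\beta,\gamma,c_0$, such that the following hold for all $n\ge n_0$ and $L\ge1$.*

*(i) Let $Q\in\mathcal F_\gamma$. Suppose the measurements at $s_j$ have quantile function $\tilde Q_j$, and put $\tau^2=n^{-1}\sum_j\|\tilde Q_j-Q(s_j,\cdot)\|_2^2$. Then*
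$$
\mathcal R(\hat Q,Q)\le C\big\{\tau^2+n^{-2\beta/d}+(nL/\kappa)^{-2\beta\gamma/(2\beta+\gamma d)}\big\}.
$$

*(ii) For independent measurements with $\tau=0$, every estimator $\check Q$ satisfies*
$$
\sup_{Q\in\mathcal F_\gamma}\mathcal R(\check Q,Q)\ge c\big\{n^{-2\beta/d}+(nL)^{-2\beta\gamma/(2\beta+\gamma d)}\big\}.
$$
*For $\gamma=1/2$, the same bound holds over $\mathcal F_{[0,1]}$.*

A proof is given in Appendix B. The term $\tau^2$ allows a site-specific nugget. For $\gamma=1$, the whole distribution is predicted at the classical rate for a mean. For arbitrary bounded distributions, the optimal sampling term is $(nL)^{-2\beta/(4\beta+d)}$.

When $L\le n^{2\beta/(\gamma d)}$, the minimax order depends only on the total number of measurements. One measurement at each of $N$ sites is then as useful, in rate, as replicated sampling. Beyond this threshold, only additional sites improve the rate.

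## 5. Discussion

The monotonicity of the Wasserstein score allows distributional outcome regression to be carried out on raw measurements, with guarantees like those of least squares. The same risk bounds hold whether monotonicity is imposed during the fit or by projection afterwards.

The results have several limitations. The comparison class must be monotone. The constant $2$ in (6) is optimal for the squared error, but we do not know whether the corresponding constant $4$ in (4) can be lowered. The tuning in Theorem 4 uses $\beta$, $\gamma$ and $\kappa$, and we have not treated $\beta\le d/2$ or multivariate outcomes. Finally, the article concerns estimation and prediction. It contains no numerical study and makes no claim about the coverage of credible bands.

## Appendix A

### A.1 Proof of Lemma 1

Let $\ell_j$ be the orthonormal Legendre polynomials on $[0,1]$. They satisfy $-\{p(1-p)\ell_j'\}'=j(j+1)\ell_j$. Derriennic (1981) showed that $D_m\ell_j=\lambda_j\ell_j$, where

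$$
\lambda_j=\prod_{l=1}^j\frac{m-l}{m+l}\quad(j<m),\qquad\lambda_j=0\quad(j\ge m).
$$

In particular, $D_m$ is a contraction.

The density of the $(k+1)$th uniform order statistic is $m\pi_k$, so $m\int\pi_kR=EX_{(k+1)}$. These coefficients are non-decreasing. Degree elevation preserves their order, since each new coefficient lies between two consecutive old ones. Writing $R=\sum_jr_j\ell_j$, we obtain

$$
v_m(R)=\|R\|_2^2-\langle R,D_mR\rangle=\sum_j(1-\lambda_j)r_j^2 .
$$

This proves the seminorm claim.

For $j<m$, the inequality $\log\{(1+x)/(1-x)\}\ge2x$ gives $j(j+1)/m\le\log(1/\lambda_j)$. Since $\lambda\log(1/\lambda)\le1-\lambda$, for every $j$ we have

$$
(1-\lambda_j)^2+\frac{j(j+1)}m\lambda_j^2\le1-\lambda_j .
$$

Multiplying by $r_j^2$ and summing proves (i).

For (ii), $v_m(R)$ is the integrated variance of the empirical quantile function, so it is at most the integrated mean squared error. For laws on $[0,1]$ with distribution function $F$,

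$$
E\,W_2^2\le E\,W_1\le\int_0^1\sqrt{F(1-F)/m}\le\frac1{2\sqrt m}.
$$

Finally, $1-\lambda_j\le j(j+1)/m$. For Lipschitz $R$, integration by parts and Bessel's inequality with weight $p(1-p)$ give $\sum_jj(j+1)r_j^2\le J(R)$. ∎

### A.2 Proof of Theorem 1

(i) Put $V=P-R$, $f=P-y$, $g=R-x$ and $w=f-g$. Then $V'=w'$ and $V-w=y-x$. Since $\rho_p(-t)=t_+-pt$, the left side of the claimed inequality equals

$$
\int_0^1wV+\int_0^1p\,ww'-\int_0^1w'(f_+-g_+). \tag{9}
$$

The middle integral is $\frac12w(1)^2-\frac12\int_0^1w^2$. To bound the last, define

$$
\Gamma=\tfrac12f_+^2-\tfrac12g_+^2-g_+w .
$$

The function $t\mapsto t_+^2/2$ is convex with 1-Lipschitz derivative, so $0\le\Gamma\le w^2/2$. Almost everywhere,

$$
\Gamma'=w'(f_+-g_+)+g'\big[f_+-g_+-1\{g>0\}w\big].
$$

The bracket is nonnegative by convexity of $t_+$, and $g'=R'\ge0$. Hence

$$
\int_0^1w'(f_+-g_+)\le\Gamma(1)-\Gamma(0)\le\tfrac12w(1)^2 .
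$$

Therefore (9) is at least $\int_0^1(wV-\frac12w^2)=\frac12\|V\|_2^2-\frac12(y-x)^2$.

(ii) Put $\xi(p)=1\{u\le p\}-p$. Monotonicity of $R$ gives

$$
q(p):=\rho_p\big(R(u)-R(p)\big)=\{R(p)-R(u)\}\,\xi(p).
$$

The function $q$ is Lipschitz and vanishes at $0$ and $1$. Its derivative is $R'\xi-\{R-R(u)\}$ almost everywhere. Substituting $-\int qV'=\int q'V$ into (1) proves the claim. ∎

### A.3 Proof of Proposition 1

The Legendre polynomials satisfy $\|\ell_j'\|_2^2=2j(j+1)(2j+1)$. These values sum over $j\le M$ to $M(M+1)^2(M+2)$. Thus $\|V'\|\le(M+1)^2\|V\|$ on $\mathcal P$. Since $\rho_p$ is 1-Lipschitz, $G$ is $\Lambda$-Lipschitz.

Fix a valid $R$ with $\Omega(R)<\infty$. Let $\Omega_r$ equal $\Omega$ on the closed ball of radius $r$ about $R$ and $\infty$ elsewhere. By Brouwer's theorem, the continuous map $P\mapsto\operatorname{prox}_{\Omega_r}(P-G(P))$ has a fixed point $P_r$. This point satisfies (2) for all competitors in the ball. Testing against $R$ and applying Theorem 1(i) with $x=y=Y_i$ gives

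$$
\tfrac12\|P_r-R\|^2\le\Omega(R)-\Omega(P_r)-\langle G(R),P_r-R\rangle .
$$

Since $\Omega$ has an affine minorant, $\|P_r-R\|$ is bounded independently of $r$. For large $r$, the point $P_r$ is therefore a local minimizer of the convex function $\langle G(P_r),\cdot\rangle+\Omega$. It is then a global minimizer, which is (2).

Now suppose $\Omega$ is finite only at valid arrays. Let $\hat P$ and $\hat P'$ solve (2) for $Y$ and $Y'$. Test each against the other and add. Theorem 1(i) gives $\|\hat P-\hat P'\|^2\le|Y-Y'|^2$, which also proves uniqueness.

For valid $P,P'\in\mathcal P$, the same theorem gives

$$
\|P-P'-t\{G(P)-G(P')\}\|^2\le(1-t+t^2\Lambda^2)\|P-P'\|^2 .
$$

The proximal map is nonexpansive and takes valid values, and $\hat P$ is a fixed point of the iteration. Substituting $t=1/(2\Lambda^2)$ completes the proof. ∎

### A.4 Proof of Theorem 2

The moment identities follow from the uniformity of $U_i$ and $Y_i=Q_i(U_i)$. Put $V=\hat P-T$. Apply both parts of Theorem 1 in coordinate $i$, with $y=Y_i$ and $x=T_i(U_i)$. Summing gives

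$$
\Psi(\hat P,Y)[V]\ge\tfrac12\|V\|^2+\langle\zeta,V\rangle-\tfrac12e^2. \tag{10}
$$

By (2), the left side is at most $\Omega(T)-\Omega(\hat P)$. ∎

### A.5 Proof of Theorem 3

Write $a(\cdot,\cdot)$ for the bilinear form of $a$. Put $|f|_*^2=|f|^2+a(f)$ and $\|V\|_*^2=\|V\|^2+a(V)$. The normal equations for $S$ show that it is symmetric and positive semidefinite, with

$$
z^\top Sz=\sup_{f\in\mathbb F\setminus\{0\}}(z^\top f)^2/|f|_*^2. \tag{11}
$$

Let $T=D_mR$, applied coordinatewise. By Lemma 1, $T$ is valid and lies in $\mathcal C$. Diagonalizing $a$ and using that $D_m$ is a contraction gives $a(T)\le a(R)$.

Put $V=\hat P-T$. Test (2) against $\hat P-tV$, divide by $t$ and let $t\downarrow0$. This gives $\Psi(\hat P,Y)[V]+a(\hat P,V)\le0$. Together with (10), it yields

$$
\|V\|^2+2a(V)\le e^2-2\langle\zeta,V\rangle-2a(T,V).
$$

Let $Z^2=\int_0^1\zeta(p)^\top S\zeta(p)\,dp$. By (11), $|\langle\zeta,V\rangle|\le Z\|V\|_*$. Also $-2a(T,V)\le a(T)+a(V)$. Hence $\|V\|_*^2\le e^2+a(T)+2Z\|V\|_*$, and so

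$$
\|V\|_*\le\{e^2+a(T)\}^{1/2}+2Z .
$$

In the positive semidefinite order, the covariance matrix of $\zeta(p)$ is at most $\kappa\,p(1-p)\operatorname{diag}(T_i'(p)^2)$. Therefore

$$
EZ^2\le\sigma^2:=\kappa\sum_ih_iJ(T_i).
$$

With $\delta=\|R-T\|$, Lemma 1(i) gives $\delta^2+\sigma^2\le\mathcal V_m(R)$. By Minkowski's inequality,

$$
\big(E\|V\|_*^2\big)^{1/2}\le\mathcal A(R)^{1/2}+\delta+2\sigma,\qquad 2\delta+2\sigma\le\{8\mathcal V_m(R)\}^{1/2}. \tag{12}
$$

Now (4) follows from $\|\hat Q-Q\|\le\|V\|+\delta+\|R-Q\|$.

If $\kappa mh_i\le1$ for all $i$, the seminorm property in Lemma 1 gives

$$
\mathcal V_m(R)^{1/2}\le\|Q-R\|+\Big\{\sum_iv_m(Q_i)\Big\}^{1/2}.
$$

Combining this with (4) and Lemma 1(ii) proves (5).

For (6), take $R=SQ$. Orthogonality gives $\|\hat P-Q\|^2=\varepsilon^2+\|\hat P-R\|^2$. Apply (12) to $\|\hat P-R\|\le\|V\|+\delta$. ∎

### A.6 Proof of Corollary 1

Put $T=D_mR$. Let $Z$ be the norm of the projection of $\zeta$ onto the span of the $D_mC^l$. By (3), $\|\hat P-T\|\le e+2Z$.

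Choose an orthonormal basis $\phi^l$ of this span. Independence, the Cauchy–Schwarz inequality and Lemma 1 give

$$
EZ^2=\sum_{l,i}E\langle\zeta_i,\phi_i^l\rangle^2\le K\max_iJ(T_i)\le K\sqrt m/2\le\sqrt{NK/2}.
$$

Also $\|R-T\|^2\le N/(2\sqrt m)\le\sqrt{NK}/2$. The root mean squared error is at most $2\|Q-R\|+2\|R-T\|+2(EZ^2)^{1/2}$, which proves the claim. ∎

### A.7 Proof of Proposition 2

(i) Suppose an estimator $\check Q$ satisfies (7) with factor $c\ge0$ and remainder $r_N\to0$. Let $B$ be the array whose entries are all the Bernoulli$(1/2)$ quantile function. For $Y$ uniform on $\{0,1\}^N$, the assumed inequality gives $N^{-1}E\|\check Q(Y)-B\|^2\le r_N$.

Next take the laws to be point masses at $y_i\in\{0,1\}$, and identify $y$ with its array of constant functions. The assumed inequality gives

$$
N^{-1}E\|\check Q(y)-y\|^2\le c\,\bar y(1-\bar y)+r_N\le c/4+r_N .
$$

Average over uniform $y$. Since $N^{-1}\|y-B\|^2=1/2$, the triangle inequality gives $\sqrt{1/2}\le\sqrt{c/4+r_N}+\sqrt{r_N}$. Thus $c\ge2$.

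(ii) Take design points $z\in\{\pm\eta,\pm1\}$ and features $1$, $z$ and $1\{|z|=1\}$. Let the laws at $\pm1$ be uniform on $[0,1]$, and those at $\pm\eta$ be point masses at $\pm\eta^2$. The valid fit equal to $p$ at $\pm1$ and to $0$ at $\pm\eta$ has squared error $2\eta^4$.

Let $\theta(p)$ be the coefficient of $z$ in a fit, and let $\mathcal L_0$ be the smallest possible check loss at the two uniform points. We have $\rho_p(u)+\rho_p(u')\ge\min(p,1-p)|u-u'|$. Applied to the residuals at $\pm\eta$, this shows that the total loss is at least

$$
\mathcal L_0+2\int_0^1\min(p,1-p)\{\eta^2-\eta|\theta(p)|\}\,dp\ \ge\ \mathcal L_0+\eta^2/2-\eta\|\theta\|_2 .
$$

Compare with the valid fit

$$
P_{\pm1}(p)=p\pm\eta/4,\qquad P_{\pm\eta}(p)=\pm\eta^2/4+\tfrac34\eta^2\operatorname{sign}(p-\tfrac12).
$$

Its loss at the point masses is $3\eta^2/8$. Its excess loss at the uniform points is at most $\eta^2/16$, because a shift by $t$ costs at most $t^2/2$. Every minimizer therefore has $\|\theta\|_2\ge\eta/16$. Its squared error at $\pm1$ is at least $2\|\theta\|_2^2\ge\eta^2/128$. ∎

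## Appendix B

Throughout, $C$ denotes a constant depending only on $d,\beta,\gamma,c_0$.

### B.1 Proof of Theorem 4(i)

We use the sampling inequality of Arcangéli, López de Silanes and Torrens (2007). Let $\beta>d/2$. If a finite subset $A$ of the cube has sufficiently small fill distance $r$, then every $g\in H^\beta$ satisfies

$$
\|g\|_{L^2}^2\le C\Big\{r^d\sum_{s\in A}g(s)^2+r^{2\beta}\|g\|_{H^\beta}^2\Big\}.
$$

Put $[g]^2=n^{-1}\sum_jg(s_j)^2+b^{2\beta}\|g\|_{H^\beta}^2$. Since $b\ge n^{-1/d}$, for $n\ge n_0$ we have

$$
\|g\|_{L^2}^2\le C[g]^2. \tag{13}
$$

The Gagliardo–Nirenberg inequality $\|g\|_\infty^2\le C\|g\|_{L^2}^{2-d/\beta}\|g\|_{H^\beta}^{d/\beta}$ then gives $\|g\|_\infty^2\le Cb^{-d}[g]^2$. As $|f|_*^2=N[\mathcal If]^2$, equation (11) yields

$$
h_i\le C/(Nb^d).
$$

Set $m=\lceil Nb^d/\kappa\rceil$. The choice of $b$ ensures that $1\le Nb^d/\kappa\le N$ and $m^{-\gamma}\le b^{2\beta}$. Hence $\kappa mh_i\le C$.

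Let $R$ be the array of the functions $Q(s_j,\cdot)$, each repeated $L$ times. It belongs to $\mathcal M$, with

$$
\mathcal A(R)\le N(\tau^2+b^{2\beta}),\qquad\mathcal V_m(R)\le CNb^{2\beta}.
$$

Put $T=D_mR$ and $V=\hat P-T$. By (12),

$$
E\int_0^1[\mathcal IV(p)]^2\,dp=N^{-1}E\|V\|_*^2\le C(\tau^2+b^{2\beta}).
$$

Define the field $\bar T(s,\cdot)=D_mQ(s,\cdot)$. It satisfies (8), because $D_m$ is a contraction. Decompose

$$
\mathcal I\hat P-Q=\mathcal IV+(\mathcal IT-\bar T)+(\bar T-Q).
$$

By (13), the first term has expected squared integral at most $C(\tau^2+b^{2\beta})$.

The second term vanishes at the sites. Its $H^\beta$ norm at each $p$ is at most that of $\bar T(\cdot,p)$, since minimum-norm interpolation is an orthogonal projection. By (13), its squared integral is at most $Cb^{2\beta}$.

By Lemma 1(i), the third term has squared integral at most $m^{-\gamma}\le b^{2\beta}$. Applying $\Pi$ cannot increase the error. ∎

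### B.2 Proof of Theorem 4(ii)

Fix a smooth function $0\le\psi\le1$, compactly supported in the open unit cube and equal to $1$ on $[1/3,2/3]^d$. When $1/b$ is an integer, divide the cube into cells of side $b$, and let $\psi_k$ be the rescaled copy of $\psi$ in cell $k$. For $\theta_k\in\{0,1\}$, put $g_\theta=\sum_k\theta_k\psi_k$.

We use the following consequence of interpolation between Sobolev norms. If the derivatives of order $j$ of a function are bounded by $Cb^{-j}$ for $0\le j\le\lceil\beta\rceil$, its $H^\beta$ norm is at most $Cb^{-\beta}$. Below, $c_1\in(0,1]$ is a sufficiently small constant.

*The term $n^{-2\beta/d}$.* Take $1/b=\lceil(2n)^{1/d}\rceil$. At least half the cells have no site in their interior. Set $\theta_k=1$ exactly on those cells. The fields $0$ and $c_1b^\beta g_\theta(s)$, both constant in $p$, belong to every class considered. They generate identical data, and their squared distance is of order $b^{2\beta}$. This proves the first bound.

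*The sampling term.* Take $1/b=\lfloor N^{\gamma/(2\beta+\gamma d)}\rfloor$ and $m=Nb^d$. Then $m\ge1$ and

$$
m^{-\gamma}\le b^{2\beta}\le Cm^{-\gamma}.
$$

At least half the cells contain at most $2m$ measurements in their interior. We vary $\theta_k$ on those cells and set it to zero elsewhere.

We apply Assouad's lemma in the following form. Suppose the field on cell $k$ depends only on $\theta_k$. Suppose also that flipping any one of $K$ free coordinates changes the field by squared distance at least $\Delta$, and changes the law of the data by at most $1/2$ in total variation. Then the minimax risk is at least $K\Delta/8$. It therefore suffices to construct families with $\Delta$ of order $b^dm^{-\gamma}$.

For $\mathcal F_\gamma$, put $w=1/(4m)$ and

$$
Q_\theta(s,p)=c_1g_\theta(s)\phi(p),\qquad\phi(p)=m^{(1-\gamma)/2}\big\{1-(1-p)/w\big\}_+ .
$$

Here $\|\phi\|_2^2=m^{-\gamma}/12$ and $J(\phi)\le m^{1-\gamma}/2$. By Lemma 1, for every $l\ge1$,

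$$
v_l(Q_\theta(s,\cdot))\le\min\{m^{-\gamma},\,m^{1-\gamma}/l\}\le l^{-\gamma}.
$$

The left side of (8) is at most $Cc_1^2b^{-2\beta}m^{-\gamma}\le1$, so $Q_\theta\in\mathcal F_\gamma$. Flipping a coordinate changes the laws of at most $2m$ measurements, each by at most $w$ in total variation. The total change is at most $1/2$, and the squared separation is of order $b^dm^{-\gamma}$.

For $\mathcal F_{[0,1]}$, take $\gamma=1/2$ and $w=1/(8\sqrt m)$. Let $H$ be smooth, equal to $0$ on $(-\infty,0]$, equal to $1$ on $[1,\infty)$, and strictly increasing in between. Put

$$
Q_\theta(s,p)=c_1H\big((p-\tfrac12)/w+g_\theta(s)\big).
$$

This function is constant in $s$ when $|p-\frac12|\ge w$. The left side of (8) is therefore at most $Cc_1^2(1+wb^{-2\beta})\le1$.

Write $g=g_\theta(s)$. The law at $s$ has mass $\frac12-wg$ at $0$ and mass $\frac12-w+wg$ at $c_1$. Its continuous part does not depend on $g$. Its chi-squared divergence from the law with $g=0$ is thus

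$$
(wg)^2\Big\{2+\frac1{1/2-w}\Big\}\le5w^2 .
$$

Flipping a coordinate gives Kullback–Leibler divergence at most $10mw^2=5/32$. By Pinsker's inequality, the total variation distance is below $1/2$. On the part of the cell where $\psi_k=1$, the squared separation is

$$
(b/3)^d\,c_1^2\,w\int_{-1}^1\{H(t+1)-H(t)\}^2\,dt,
$$

which is of order $b^dm^{-1/2}$.

Both families give risk of order $m^{-\gamma}\asymp N^{-2\beta\gamma/(2\beta+\gamma d)}$. Combining this with the first bound completes the proof. ∎
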